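\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bH}{{\mathbf H}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Capelli}{Cap}

\begin{document}

\title[Straight paths and del Pezzo surfaces]
{Straight paths in generalized double affine Hecke algebras
of rank 1 and del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Generalized double affine Hecke algebras of rank 1 were defined by
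Etingof, Oblomkov and Rains in \cite{EOR}. They are the analogs, for
the diagrams $\tilde E_6,\tilde E_7,\tilde E_8$, of the algebra of type
$C^\vee C_1$ \cite{Sa,NS}, which corresponds to $\tilde D_4$ and whose
center was related to cubic surfaces by Oblomkov \cite{Ob}. The main
theorem of \cite{EOR} says that these algebras have the PBW property,
that their centers at roots of unity define affine del Pezzo surfaces,
and that their spherical subalgebras quantize these surfaces. Its proof
depends on computer calculations.

Our purpose is to prove this theorem by hand, by an argument common to
the four diagrams. Let us recall the definition. For
$D=D_4,E_6,E_7,E_8$ put, respectively,
\begin{align*}
(d_1,\dots,d_m)&=(2,2,2,2),\ (3,3,3),\ (2,4,4),\ (2,3,6),\\
(\alpha,\beta)&=(2,2),\ (3,3),\ (4,3),\ (5,3),
\end{align*}
and let $\ell=d_3$. Let $\TT$ be the torus of collections $t=(t_{kj})$,
$1\le j\le d_k$, with $\prod_jt_{kj}=1$ for each $k$. Set
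$u_{kj}=e^{2\pi {\rm i}j/d_k}t_{kj}$ and $p_k(T)=\prod_j(T-u_{kj})$.
The algebra $\bH$ is generated over $\cR=\CC[\TT][q^{\pm1}]$ by
$T_1,\dots,T_m$ (also denoted $a,b,c,d$), subject to
\begin{equation}\label{def}
p_k(T_k)=0\quad (1\le k\le m),\qquad T_1\cdots T_m=q.
\end{equation}
We write $H(t,q)$ for its specializations, $Z(t,q)$ for the center of
$H(t,q)$, and $S(t,q)=\Spec Z(t,q)$. Eight filtrations $F_{jkl}$ are
defined in \cite{EOR}; they are listed in Subsection \ref{eight}.
Degrees of central elements will refer to $F_{111}$, $F_{111}$,
$F_{112}$, $F_{123}$ in the four cases.

\begin{theorem}\label{main}
(i) The algebra $\bH$ is a free $\cR$-module, and so are the successive
quotients of each of the filtrations $F_{jkl}$.

(ii) Let $q$ be a root of unity and $N$ the order of $q^\ell$. For every
$t\in\TT$, the algebra $Z(t,q)$ has generators $x,y,z$ of degrees
$(N,N,N)$, $(N,N,N)$, $(N,N,2N)$, $(N,2N,3N)$, respectively, and one
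defining relation
\begin{equation}\label{surface}
xyz+f_1(x)+f_2(y)+f_3(z)=0.
\end{equation}
Here $f_1,f_2,f_3$ are monic polynomials of degrees $\alpha,\beta,2$,
whose coefficients are regular functions of $t$.

(iii) For such $q$ and Zariski generic $t$, $H(t,q)$ is an Azumaya
algebra of degree $\ell N$, and the Proj of the Rees algebra of $Z(t,q)$
is a smooth del Pezzo surface of degree $3,3,2,1$, respectively. The
complement of $S(t,q)$ in it is a triangle of lines for $D_4$, and a
nodal $\PP^1$ for $E_6,E_7,E_8$.

(iv) Let $e\in\CC[c]$ be the idempotent attached to a simple root of
$p_3$. Then multiplication by $e$ is an isomorphism
$Z(t,1)\to eH(t,1)e$. For $q=\exp\hbar$ with $\hbar$ formal, $eH(t,q)e$
is a deformation quantization of $S(t,1)$, equipped with a nonzero
constant multiple of the Jacobian Poisson bracket of \eqref{surface}.
\end{theorem}

In \cite{EOR} part (ii) is obtained for generic $t$. The proof there
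starts from noncommutative Gr\"obner bases and other relations found
case by case with Magma. It then identifies the associated graded
algebras with twisted homogeneous coordinate rings, lifts their centers
by a spectral sequence, and uses modular curves to determine the curve
at infinity. Rains \cite{Ra} has since lifted the center for arbitrary
filtered deformations of elliptic algebras; in that approach the
associated graded algebra is given in advance. Flatness has other
proofs, in \cite{E} for formal parameters and in \cite{ER} for the
Coxeter length filtration, and \cite{HKTY} gives a Floer theoretic model
of the formal algebras. These three papers are not concerned with the
center or with the filtrations $F_{jkl}$.

We replace the steps just listed by plane geometry. As in \cite{E}, we
regard elements of $\bH$ as combinations of paths in a plane with a
periodic set of points removed. The relations \eqref{def} allow one to
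straighten a path without making it longer in \emph{any} invariant norm.
So straight segments form a basis adapted to all such norms at once. For
a suitable generic norm, the associated graded algebra is, in positive
degrees, a matrix algebra over a sector of the quantum torus. It follows
that the traces of the segments form a basis of the center, whose
products are controlled by Newton polygons. The exponents $\alpha,\beta$
in \eqref{surface} are then the vertices of a Minkowski sum of two
polygons.

The paper is organized in the following way.

In Section 2, we describe $\bH$ in terms of paths and discuss the case
$t=1$.

In Section 3, we construct the basis of segments, compute leading terms,
and prove part (i) of Theorem \ref{main}.

In Section 4, we construct a basis of the center, and in Section 5 we
deduce parts (ii)--(iv).

In Section 6, we add a short proof of another result of \cite{EOR}: if
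$q$ is not a root of unity, then \eqref{def} is the universal
deformation of $H(1,q)$.

{\bf Remark 1.} No result of \cite{EOR} is assumed, but we keep three of
its arguments and give them in full: the deformation of representations
(Proposition \ref{reps}), the use of determinants and Artin's theorem
(Proposition \ref{azu}), and the proof that $S(t,q)$ is generically
smooth. We do not treat the further results of \cite{EOR}, such as the
explicit coefficients of $f_i$, the twisted homogeneous coordinate
rings, the dominance of $t\mapsto S(t,q)$, or the Riemann--Hilbert map.

{\bf Remark 2.} Several other ingredients have precedents. Folding paths
is familiar from the path models for Hecke algebras \cite{KM}. Leading
terms are used to find centers of skein algebras in \cite{FKL}. Identity
\eqref{raz} goes back to Razmyslov (see \cite{Ro}). For $E_6$, the
quadratic equation of Subsection \ref{equation} is modeled on the known
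one for pairs of $3\times3$ matrices \cite{La}. The notation
$\vartheta_\lambda$ is suggested by the theta functions of \cite{GHK},
which are related to spherical double affine Hecke algebras in
\cite{Bo,BC}; we do not claim that the two bases agree.

\section{The crystallographic group and its twisted group algebra}

\subsection{Paths}
Let $\Delta\subset\CC$ be a square (for $D_4$) or a triangle, with
vertices $O_1,\dots,O_m$ in counterclockwise order, angles $\pi/d_k$,
and $O_3=0$. The rotations by $2\pi/d_k$ around the points $O_k$
generate the crystallographic group $G=\ZZ_\ell\ltimes\Lambda$. Here
$\Lambda=G(0)$ is a lattice, and $\ZZ_\ell$ is generated by
$\zeta=e^{2\pi{\rm i}/\ell}$. The words ``orbit'' and ``invariant'' will
refer to $\ZZ_\ell$ unless another group is named.

We call the points of $G(O_k)$ \emph{pegs of type $k$}. Let $Y$ be the
plane with all pegs removed. Then $G$ acts freely on $Y$, and $Y/G$ is a
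sphere with $m$ punctures. Take a base point $o$ inside $\Delta$, very
close to $0$, and let $\Gamma=\pi_1(Y/G)$. An element of $\Gamma$ lying
over $g\in G$ is a homotopy class of paths in $Y$ from $o$ to $g(o)$. To
multiply it by a second path, one appends the image of that path under
$g$.

Let $\gamma_k$ go from $o$ straight toward $O_k$, turn around $O_k$
counterclockwise through the angle $2\pi/d_k$, and leave along the
rotated copy of its first segment. These elements generate $\Gamma$,
with the one relation $\gamma_1\cdots\gamma_m=1$. Setting
$T_1=q\gamma_1$ and $T_k=\gamma_k$ for $k>1$, we realize $\bH$ as a
quotient of $\cR[\Gamma]$. The constant term of $p_k$ is $-1$, so
\begin{equation}\label{hecke}
T_k^{d_k}-1\in\sum_{0<j<d_k}\cR\,T_k^j .
\end{equation}

\subsection{The case $t=1$}
Let $B=\bH|_{t=1}$ and $B(q)=H(1,q)$. The kernel of $\Gamma\to G$ is
$\pi_1(Y)$, which is generated by the conjugates of the
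$\gamma_k^{d_k}$. So the relations of $B$ say that a loop in $Y$ equals
$q^{-d_1w}$, where $w$ is its total winding number around the pegs of
type 1. This is a $\Gamma$-invariant character of $\pi_1(Y)$. Hence $B$
is a twisted group algebra: any system of lifts of the elements of $G$
to $\Gamma$ is a basis of $B$ over $\CC[q^{\pm1}]$.

There are $\ell/d_1$ pegs of type 1 modulo $\Lambda$. Therefore the
lifts of translations span a quantum torus $A$, whose two generators
commute up to the factor $q^\ell$, and $B=\bigoplus_{0\le j<\ell}c^jA$.
If $q^\ell$ is a root of unity of order $N$, then $A$ is an Azumaya
algebra of degree $N$, and its center is spanned by the lifts of
$N\Lambda$. In this situation we always write $n=\ell N$.

\subsection{Deformation of representations}

\begin{lemma}\label{comm}
Let $E$ be an algebra spanned by the group generated by invertible
elements $T_1,\dots,T_m$. If each $T_k$ is conjugated by
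$1+\varepsilon\eta_k$, where $\eta_k\in E$ and $\varepsilon^2=0$, then
$T_1\cdots T_m$ is multiplied on the left by
$1+\varepsilon\partial(\eta)$, where $\partial:E^m\to E$ is a linear map
with image $[E,E]$.
\end{lemma}

\begin{proof}
Put $g_k=T_1\cdots T_k$ and $g_0=1$. Then
$$\partial(\eta)=\sum_k(g_{k-1}\eta_kg_{k-1}^{-1}-g_k\eta_kg_k^{-1})
\in[E,E].$$
Modulo the image of $\partial$ we have $g_khg_k^{-1}\equiv h$ for all
$k$ and all $h\in E$. The $g_k$ generate the group, so
$ghg^{-1}\equiv h$ for all its elements $g$. Thus the image contains
$[E,E]$.
\end{proof}

\begin{proposition}\label{reps}
Let $q$ be a root of unity. Then $B(q)$ has a family of $n$-dimensional
representations whose direct sum is faithful, and each of which extends
to a holomorphic family of representations of $H(t,q)$ for $t$ near $1$.
\end{proposition}

\begin{proof}
Induce from $A$ to $B(q)$ the $N$-dimensional irreducible
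representations whose central characters have trivial stabilizer in
$\ZZ_\ell$. The resulting representations are irreducible, and their sum
is faithful because these characters are Zariski dense.

In such a representation $T_k$ permutes the $\ell$ summands in cycles of
length $d_k$. So each $d_k$-th root of unity is an eigenvalue of $T_k$
of multiplicity $n/d_k$. Let $T_k(t)$ have the same eigenspaces, with
eigenvalues $u_{kj}$. Its determinant does not depend on $t$, so
$$(t,g_1,\dots,g_m)\mapsto q^{-1}\prod_kg_kT_k(t)g_k^{-1}$$
maps $\TT\times GL_n^m$ to $SL_n$. At $t=1$, $g_k=1$ its value is $1$,
and its differential in the $g_k$ is surjective by Lemma \ref{comm} for
$E=\Mat_n(\CC)$. Now apply the implicit function theorem.
\end{proof}

\section{The PBW theorem}

\subsection{Strings}
A \emph{string} is a broken line with vertices $V_0=0,V_1,\dots,V_s$,
where $s\ge0$ and $V_s\in\Lambda$, which meets pegs only at its
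vertices, together with a real number, the \emph{angle}, at each vertex
that is a peg. The angle is that of a small circular arc around the peg,
counted counterclockwise, which must lead from the incoming edge to the
outgoing one. At $V_0$ the arc starts at $o$, and at $V_s$ it ends at a
point of $G(o)$. Thus both $\pi$ and $-\pi$ mean going straight on, and
they differ in the side on which the peg is passed.

A string defines an element of $\Gamma$, and all elements arise in this
way. We call a string \emph{pinned} if all its vertices are pegs. A
\emph{corner} is an interior peg with angle in $(-\pi,\pi)$.

By a \emph{gauge} we mean an invariant, convex, positively homogeneous
function $\nu$ on the plane, for instance the Euclidean norm. The
$\nu$-length of a string is $\sum\nu(V_i-V_{i-1})$. It is additive under
multiplication of strings. We will use three moves.

\smallskip
{\bf (M1) Tightening.} Let $V$ be a vertex which is not a peg, with
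neighbors $V_\pm$. Take the convex hull of $V_-,V_+$ and the pegs in the
triangle $V_-VV_+$. Replace the two edges at $V$ by the part of the
boundary of this hull facing $V$, passing its pegs on the side of $V$.
(If the triangle is degenerate, use the segment $V_-V_+$.) No peg is
crossed, so the element of $\Gamma$ is unchanged. In the nondegenerate
case the new edges are $s_i(V-V_-)+s_i'(V_+-V)$, with $s_i,s_i'\ge0$ and
$\sum s_i=\sum s_i'=1$. So in either case no $\nu$-length increases, by
convexity. The number of vertices which are not pegs drops, and after
finitely many steps the string is pinned.

\smallskip
{\bf (M2) Cutting a corner.} Let $V$ be a corner with incoming and
outgoing edge vectors $u,u'$. Replace a neighborhood of $V$ by the chord
from $V-\varepsilon u$ to $V+\varepsilon u'$, for small $\varepsilon>0$.
The element of $\Gamma$ is unchanged, and the $\nu$-length drops by
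$\varepsilon(\nu(u)+\nu(u')-\nu(u+u'))\ge0$. For the Euclidean norm this
number is positive.

\smallskip
{\bf (M3) Turning.} Fix an interior peg of type $k$, with angle
$\theta$. Let $\gamma^{(j)}$ be the string obtained by changing this
angle to $\theta+2\pi j/d_k$ and rotating the rest of the string around
the peg accordingly. This affects neither the other angles nor any
$\nu$-length. In $\Gamma$ we have $\gamma^{(j)}=g\gamma_k^jg'$, with
$g,g'$ independent of $j$. So by \eqref{hecke}, in $\bH$,
$$\gamma^{(d_k)}\in q^{\ZZ}\gamma^{(0)}+\sum_{0<j<d_k}\cR\,\gamma^{(j)}.$$

\subsection{The basis of segments}
Let $\lambda\in\Lambda$ be nonzero, and let $\phi$ be a value of its
argument, measured from the direction of $o$. Denote by $\sigma_\lambda$
the string along $[0,\lambda]$ with initial angle $\phi$, final angle
$\pi-\phi$, and angle $\pi$ at every interior peg. It lies over the
translation by $\lambda$. Changing $\phi$, or moving $\lambda$ in its
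orbit, conjugates $\sigma_\lambda$ by a power of $c$. Put
$R=\cR[c]/(p_3(c))$, let $H_0$ be its image in $\bH$, and let
$H_\lambda=R\sigma_\lambda R$. This bimodule depends only on the orbit
of $\lambda$.

\begin{lemma}\label{straight}
For any gauge $\nu$, a string of $\nu$-length $r$ lies in
$\sum_{\nu(\lambda)\le r}H_\lambda$.
\end{lemma}

\begin{proof}
By (M1) it is enough to treat pinned strings. Their Euclidean lengths
take finitely many values below any bound, so we may use induction on
Euclidean length. Applying (M3) at each interior vertex, we write the
string as a combination of strings of the same lengths with all interior
angles in $(-\pi,\pi]$. If such a string has a corner, then (M2) and
(M1) make it shorter without increasing its $\nu$-length, and induction
applies. Otherwise it is $c^i$ or $c^i\sigma_\lambda c^j$, where
$\nu(\lambda)$ is its $\nu$-length.
\end{proof}

\begin{theorem}\label{pbw}
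The elements $c^i$ and $c^i\sigma_\lambda c^j$, where $0\le i,j<\ell$
and $\lambda$ runs over representatives of the nonzero orbits in
$\Lambda$, form an $\cR$-basis of $\bH$. If $q$ is specialized to a root
of unity, the resulting $\CC[\TT]$-algebra $\bH_q$ satisfies all
polynomial identities of $\Mat_n(\CC)$.
\end{theorem}

\begin{proof}
These elements $h_i$ span $\bH$ by Lemma \ref{straight}. They lie over
distinct elements of $G$, so they are independent in $B(q)$. Let $q$ be
a root of unity, and suppose that a finite sum $\sum a_i(t)h_i$, with
$a_i\in\CC[\TT]$, vanishes in all the deformed representations of
Proposition \ref{reps}. The $h_i$ occurring in it are independent in a
finite direct sum of these representations at $t=1$, hence also for $t$
near $1$. So all $a_i$ are zero.

Applied to the values of an identity of $\Mat_n(\CC)$, this gives the
second statement. Applied to a linear relation over $\cR$, it shows that
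the coefficients vanish at every root of unity $q$, and so are zero.
\end{proof}

Thus $\bH=\bigoplus H_\lambda$, summed over orbits, with $H_0=R$ and
$H_\lambda\cong R\otimes_\cR R$ for $\lambda\ne0$. The same holds after
any base change. The \emph{support} of an element is the union of the
orbits at which it has a nonzero component. By Lemma \ref{straight},
every gauge defines an algebra filtration, with terms
$\bigoplus_{\nu(\lambda)\le r}H_\lambda$.

\subsection{Leading terms}
Let $\nu$ be the maximum of a finite invariant set of nonzero linear
forms, and $C$ the open cone in which one of these forms exceeds the
others. Assume $C$ is nonempty, and fix a branch $\phi$ of the argument
on it. The cones $\zeta^jC$ are disjoint, so $\phi$ varies by less than
$2\pi/\ell$ between any two points of $C$. Also,
\begin{equation}\label{strict}
\nu(u+u')<\nu(u)+\nu(u')\qquad
\text{for } u\in C,\ u'\in\zeta^jC,\ \zeta^j\ne1.
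\end{equation}
Call a string \emph{monotone} if its edge vectors $u_1,\dots,u_s$ lie in
$C$, its initial and final angles are $\phi(u_1)$ and $\pi-\phi(u_s)$,
and its angle at a peg between $u_i$ and $u_{i+1}$ is
$\phi(u_{i+1})-\phi(u_i)\pm\pi$.

\begin{lemma}\label{mono}
A monotone string ending at $\lambda$ equals a power of $q$ times
$\sigma_\lambda$, modulo $\bigoplus_{\nu(\mu)<\nu(\lambda)}H_\mu$.
\end{lemma}

\begin{proof}
The string has $\nu$-length $\nu(\lambda)$. Moves (M1) and (M2) preserve
monotonicity, since they deform the string through strings with edges in
$C$. So we may again use induction on the Euclidean length of a pinned
string.

At a peg of type $k$ the two allowed angles are $\delta\pm\pi$, with
$|\delta|<2\pi/\ell\le2\pi/d_k$. They are related by (M3). The
intermediate strings have the angles $\delta-\pi+2\pi j/d_k$, $0<j<d_k$.
These lie in $(-\pi,\pi)$, and the outgoing edge lies in a rotated cone
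different from $C$. By (M2), \eqref{strict} and Lemma \ref{straight},
the intermediate strings have lower degree. Hence we may choose the
signs freely, at the cost of a power of $q$. Choose them so that all
interior angles lie in $(-\pi,\pi]$. Then the string is either
$\sigma_\lambda$, or has a corner and can be shortened.
\end{proof}

Call a real linear form $\xi$ \emph{generic} if it is injective on
$\Lambda$. Such forms are dense. For generic $\xi$ put
$\nu_\xi(u)=\max_j\xi(\zeta^ju)$, and let $C_\xi$ be the open cone in
which the maximum is attained only at $\zeta^j=1$. Then $\nu_\xi$
separates the orbits in $\Lambda$, and each nonzero orbit meets $C_\xi$
exactly once. Let $\gr_\xi$ denote the associated graded algebra for
$\nu_\xi$. Let $X^\lambda\in A$ be the image of $\sigma_\lambda$ in $B$,
and $X^0=1$.

\begin{theorem}\label{graded}
There is an isomorphism of algebras
$$\gr_\xi\bH\cong R\oplus
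\bigoplus_{\lambda\in C_\xi\cap\Lambda}\End_\cR(R)X^\lambda
\ \subset\ \End_\cR(R)\otimes_{\CC[q^{\pm1}]}A,$$
where $R$ acts on itself by multiplication. It sends $\sigma_\lambda$ to
$X^\lambda$ times an operator of trace $1$.
\end{theorem}

\begin{proof}
Let $\lambda,\mu\in C_\xi\cap\Lambda$. The string
$\sigma_\lambda c^{-j}\sigma_\mu$ has the angle
$\pi+\phi(\mu)-\phi(\lambda)-2\pi j/\ell$ at $\lambda$. For $j=0$ the
string is monotone. For $0<j<\ell$ this angle is a corner, and
\eqref{strict} applies to it. Define a linear form $\epsilon:R\to\cR$ by
$\epsilon(c^{-j})=\delta_{j0}$, $0\le j<\ell$. Then in $\gr_\xi\bH$
$$\sigma_\lambda\,r\,\sigma_\mu=\epsilon(r)\,q^k\sigma_{\lambda+\mu},
\qquad r\in R,$$
for some integer $k=k(\lambda,\mu)$. Setting $r=1$ and $t=1$, we find
$X^\lambda X^\mu=q^kX^{\lambda+\mu}$.

By \eqref{hecke}, $\epsilon(c^{-\ell})=1$. So the matrix
$(\epsilon(c^{-i-j}))_{0\le i,j<\ell}$ is the direct sum of $(1)$ and an
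antitriangular matrix with ones on the antidiagonal. In particular it is
invertible. Hence sending $r\otimes r'$ to the operator
$v\mapsto r\epsilon(r'v)$ identifies $R\otimes R$ with $\End_\cR(R)$.
The required isomorphism sends $r\sigma_\lambda r'$ to $X^\lambda$ times
this operator. For $r=r'=1$ the operator has trace $\epsilon(1)=1$.
\end{proof}

\subsection{The filtrations $F_{jkl}$}\label{eight}
Put $\omega_1=b(0)$, and let $\omega_2$ be $d(0)$, $b^2(0)$, $b^2(0)$,
$(1+\zeta)\omega_1$ in the four cases. Then $\omega_1,\omega_2$ is a
basis of $\Lambda$, the angle between these vectors is $\pi/\ell$, and
$|\omega_2|/|\omega_1|=1,1,\sqrt2,\sqrt3$. Put $\rho=\omega_1+\omega_2$.

Each filtration of \cite{EOR} is given by $F^0=R$, $F^1=R+\sum RgR$ and
$F^r=(F^1)^r$, where $g$ runs over the elements in the following table.
$$
\begin{array}{llll}
D&F&g&g(0)\\ \hline
D_4&F_{112}&b,\ d&\omega_1,\ \omega_2\\
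D_4&F_{111}&b,\ d,\ a&\omega_1,\ \omega_2,\ \rho\\
E_6,E_7,E_8&F_{123}&b&\omega_1\\
E_6,E_7&F_{112}&b,\ b^2&\omega_1,\ \omega_2\\
E_6&F_{111}&b,\ b^2,\ b^2cb&\omega_1,\ \omega_2,\ \rho
\end{array}
$$
Let $K$ be the convex hull of the orbits of the points $g(0)$; it is a
triangle, a square or a hexagon. In every case the nonzero lattice
points of $K$ are exactly the points of these orbits, and they lie on
the boundary of $K$. Let $\nu_K$ be the gauge with unit ball $K$. Two
consecutive lattice points $\mu,\mu'$ on the boundary form with $0$ an
empty triangle, so they are a basis of $\Lambda$. Thus every lattice
point has the form $i\mu+i'\mu'$ for such a pair, with integers
$i,i'\ge0$, and $\nu_K$ takes on it the value $i+i'$.

\begin{theorem}\label{filt}
For each of the eight filtrations,
$F^r=\bigoplus_{\lambda\in rK}H_\lambda$.
\end{theorem}

\begin{proof}
Denote the right hand side by $M_r$. We first show that $F^1=M_1$. For
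$E_6$ we may replace $b^2$ by $b^{-1}$, by \eqref{hecke}. We claim that
each $g$ is then a power of $q$ times a string along the segment
$[0,g(0)]$, with interior angles $\pm\pi$.

This is clear for the half-turns, that is, for $a,b,d$ in type $D_4$ and
$b^2$ in type $E_7$. In types $E_6,E_7,E_8$, the string of $b$ is
$0\to O_2\to b(0)$, with a corner at $O_2$. All other pegs of this
triangle lie on $[0,b(0)]$, so (M2) and (M1) give the claim. The same
applies to $b^{-1}$. Finally, in type $E_6$ we have
$b^2cb=q^2ba^{-2}c^{-1}$. The string of $ba^{-2}$ has a corner at
$b(0)$, inside the triangle $b(\Delta)$. Cutting it, we get the string
$0\to O_2\to b(O_1)\to\rho$ with the interior angles $2\pi/3+\pi/3=\pi$
and $\pi/3-4\pi/3=-\pi$. The claim is proved.

Lemma \ref{straight} now gives $F^1\subset M_1$. Moreover, by (M3) and
(M2), changing an angle $-\pi$ to $\pi$ alters the string by a power of
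$q$ and by terms supported at points of $K$ shorter than $g(0)$. So
$H_{g(0)}\subset F^1$ by induction on $|g(0)|$, and $F^1=M_1$.

It follows that $F^r\subset M_r$. For the opposite inclusion it suffices
to show that $\sigma_\lambda\in M_1M_{r-1}+M_{r-1}$ when
$\nu_K(\lambda)=r\ge2$. Write $\lambda=i\mu+i'\mu'$ as above. If $i'=0$,
then $\sigma_\lambda=\sigma_\mu^r$, and similarly if $i=0$. Otherwise
$\lambda$ lies in the open cone $C$ over the side of $K$ containing
$\mu,\mu'$. Take a point $V$ inside the triangle with vertices
$0,\mu,\lambda$, very close to $\mu$. Then $V$ and $\lambda-V$ lie in
$C$, so the broken line $0\to V\to\lambda$ carries a monotone string. By
Lemma \ref{mono}, this string is a power of $q$ times $\sigma_\lambda$
modulo $M_{r-1}$. On the other hand, it is homotopic to a string along
$0\to\mu\to\lambda$. Since $\mu\in\Lambda$, the latter is a product of
strings of $\nu_K$-lengths $1$ and $r-1$.
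\end{proof}

Theorems \ref{pbw} and \ref{filt} prove Theorem \ref{main}(i).

\section{The center at roots of unity}

In this section $q$ is a root of unity. We let $H$ stand for either
$\bH_q$ or one of the algebras $H(t,q)$, and $\cS$ for its ring of
scalars, $\CC[\TT]$ or $\CC$. Let $Z$ be the center of $H$.

\subsection{The Azumaya property}
We need the following theorem of Artin \cite{Ar} (see also \cite{Ro}).
\emph{A finitely generated $\CC$-algebra which satisfies the identities
of $\Mat_n(\CC)$, and has no nonzero representations of dimension less
than $n$, is an Azumaya algebra of degree $n$ over its center.}

Consider the functions $\prod_{k,j}u_{kj}^{m_{kj}}-q^{n'}$ on $\TT$,
where $0<n'<n$ and the $m_{kj}$ are nonnegative integers with
$\sum_jm_{kj}=n'$ for each $k$. Let $U\subset\TT$ be the affine open set
where none of them vanishes.

\begin{proposition}\label{azu}
The set $U$ is nonempty. The algebras
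$\bH_q\otimes_{\CC[\TT]}\CC[U]$ and $H(t,q)$, $t\in U$, are Azumaya of
degree $n$.
\end{proposition}

\begin{proof}
If one of the functions is identically zero, then $m_{kj}=n'/d_k$, so
$\ell$ divides $n'$. Since $\prod_ju_{kj}=(-1)^{d_k+1}$ and
$\sum_k(1+1/d_k)=2m-2$, the function equals $1-q^{n'}$. So $n$ divides
$n'$, which is impossible. Hence $U\ne\emptyset$.

Taking determinants in $T_1\cdots T_m=q$ shows that for $t\in U$ there
are no representations of dimension $n'$ with $0<n'<n$. Now apply
Theorem \ref{pbw} and Artin's theorem.
\end{proof}

\subsection{The trace}
Consider the Capelli polynomial
$$\Capelli(v;w)=\sum_{\tau\in S_{n^2}}{\rm sgn}(\tau)\,
w_0v_{\tau(1)}w_1v_{\tau(2)}\cdots v_{\tau(n^2)}w_{n^2}.$$
It is not an identity of $\Mat_n(\CC)$: take for the $v_i$ all the
matrix units, and for the $w_i$ matrix units that leave only one nonzero
term. In an Azumaya algebra of degree $n$, with reduced trace $\tr$, we
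have
\begin{equation}\label{raz}
\sum_{i=1}^{n^2}\Capelli(v_1,\dots,hv_i,\dots,v_{n^2};w)
=n\,\tr(h)\,\Capelli(v;w).
\end{equation}
Indeed, $\Capelli$ is alternating in $n^2$ elements of a projective
module of rank $n^2$, on which left multiplication by $h$ has trace
$n\tr(h)$.

\begin{lemma}\label{grcenter}
Let $\xi$ be generic.

(i) The leading term of a nonzero element of $Z$ has the form
$\kappa X^\lambda$, with $\kappa\in\cS$ and $\lambda\in N\Lambda$. In
particular, it is not a zero divisor in $\gr_\xi H$.

(ii) The polynomial $\Capelli$ takes a nonzero value on some homogeneous
elements of $\gr_\xi H$.
\end{lemma}

\begin{proof}
By Theorem \ref{graded}, every element of $\End(R)\otimes A$ can be
moved into $\gr_\xi H$ by multiplying it by a central unit $X^\mu$, with
$\mu\in C_\xi\cap N\Lambda$. Hence the center of $\gr_\xi H$ lies in the
center of $\End(R)\otimes A$, which gives (i). Part (ii) follows as
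well, since $\End(R)\otimes A$ is Azumaya of degree $n$ and $\Capelli$
is multilinear.
\end{proof}

\begin{proposition}\label{trace}
The reduced trace of $\bH_q\otimes\CC[U]$ maps $\bH_q$ into its center.
If $\xi$ is generic and $\lambda\in C_\xi\cap N\Lambda$, then the
leading term of $\tr(\sigma_\lambda)$ is $NX^\lambda$.
\end{proposition}

\begin{proof}
For $h\in\bH_q$ write $\tr(h)=h'/f$, where $h'$ is a central element of
$\bH_q$, $f\in\CC[\TT]$, and no prime factor of $f$ divides $h'$. If $f$
is not a unit, there is a point $t$ with $f(t)=0$ and $h'(t)\ne0$.
Multiplying \eqref{raz} by $f$ and specializing at $t$, we see that
$h'(t)$ annihilates all values of $\Capelli$ on $H(t,q)$. This
contradicts Lemma \ref{grcenter}. So $\tr(h)\in\bH_q$.

Now choose homogeneous $\bar v,\bar w$ in $\gr_\xi\bH_q$ with
$\bar D=\Capelli(\bar v;\bar w)\ne0$, lift them to $v,w$, and put
$h=\sigma_\lambda$ in \eqref{raz}. The leading term of $\sigma_\lambda$
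has reduced trace $NX^\lambda$ in $\End(R)\otimes A$, by Theorem
\ref{graded}. So by \eqref{raz} for that algebra, the left hand side has
leading term $nNX^\lambda\bar D$. By Lemma \ref{grcenter}(i), the right
hand side has leading term $n\kappa X^\mu\bar D$, where $\kappa X^\mu$
is the leading term of $\tr(\sigma_\lambda)$. Hence $\mu=\lambda$ and
$\kappa=N$.
\end{proof}

\subsection{A basis of the center}
Put $\vartheta_0=1$ and $\vartheta_\lambda=N^{-1}\tr(\sigma_{N\lambda})$
for nonzero $\lambda\in\Lambda$. This element depends only on the orbit
of $\lambda$. We use the same notation for its image in $H(t,q)$. Let
$P_\lambda$ be the convex hull of the orbit of $\lambda$.

\begin{theorem}\label{theta}
(i) The elements $\vartheta_\lambda$, one for each orbit, form an
$\cS$-basis of $Z$.

(ii) The support of $\sum a_\lambda\vartheta_\lambda$ has the same convex
hull as the union of the sets $NP_\lambda$ with $a_\lambda\ne0$.

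(iii) A product $\vartheta_{\lambda_1}\cdots\vartheta_{\lambda_s}$ is a
combination of the $\vartheta_\mu$ with
$\mu\in P_{\lambda_1}+\dots+P_{\lambda_s}$. If $\mu$ is a vertex of this
polygon, the coefficient of $\vartheta_\mu$ is a power of $q$.
\end{theorem}

\begin{proof}
For generic $\xi$, the leading term of $\vartheta_\lambda$ is
$X^{N\lambda}$, where $\lambda$ is taken in $C_\xi$. These terms have
distinct degrees, so the $\vartheta_\lambda$ are independent, and the
degree of $\sum a_\lambda\vartheta_\lambda$ is the largest
$N\nu_\xi(\lambda)$ with $a_\lambda\ne0$. But the degree of an element
is the maximum of $\xi$ on its support. Since generic $\xi$ are dense,
this gives (ii).

Let $h\in Z$ be nonzero, and let $\mu$ be a point of its support of
maximal Euclidean length. For generic $\xi$ close to
$\langle\mu,\cdot\rangle$, the leading term of $h$ is its component in
$H_\mu$. By Lemma \ref{grcenter}(i), $\mu=N\lambda$, and this component
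can be removed by subtracting a multiple of $\vartheta_\lambda$. By
(ii), any new points of the support are shorter than $\mu$. So the
process terminates, which proves (i).

Finally, the product in (iii) has leading term
$X^{N\lambda_1}\cdots X^{N\lambda_s}$, with all nonzero $\lambda_i$
taken in $C_\xi$. This is a power of $q$ times $X^{N\mu}$, where
$\mu=\sum\lambda_i$ is the vertex of $\sum P_{\lambda_i}$ at which $\xi$
is maximal. Varying $\xi$, we get (iii).
\end{proof}

In particular, $Z(t,q)$ is a domain for every $t$, and it is the
specialization of the center of $\bH_q$.

\section{Del Pezzo surfaces}

\subsection{The equation}\label{equation}
We work in the center $Z$ of $\bH_q$, for $q$ a root of unity. Let
$s_1,s_2$ be the reflections in the lines through $\omega_1,\omega_2$.
They generate a dihedral group $W$, which preserves $\Lambda$ and
contains $\ZZ_\ell$ with index 2. Write $\lambda'=s_1\lambda$. Call
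$\lambda=i\omega_1+j\omega_2$ \emph{dominant} if $i,j\ge0$. In this case
$W\lambda$ is a single orbit if $ij=0$, and otherwise it consists of the
two orbits of $\lambda$ and $\lambda'$. Put
$$x=\vartheta_{\omega_1},\qquad y=\vartheta_{\omega_2},\qquad
z=\vartheta_\rho,\qquad z'=\vartheta_{\rho'}.$$
Call a monomial $x^iy^jz^k$ \emph{standard} if $k\le1$, and call
$i\omega_1+j\omega_2+k\rho$ its \emph{exponent}.

\begin{lemma}\label{standard}
For any $W$-invariant convex set $\Pi$, the standard monomials with
exponent in $\Pi$ form a basis of the span of the $\vartheta_\mu$,
$\mu\in\Pi$.
\end{lemma}

\begin{proof}
Let $\lambda=i\omega_1+j\omega_2$ be dominant, and $\Pi_\lambda$ the
convex hull of $W\lambda$. The polygons $P_{\omega_1},P_{\omega_2}$ are
$W$-invariant, so $iP_{\omega_1}+jP_{\omega_2}=\Pi_\lambda$. For
$i,j>0$, the polygon $(i-1)P_{\omega_1}+(j-1)P_{\omega_2}+P_\rho$ lies
in $\Pi_\lambda$ and contains $\lambda$. It does not contain the vertex
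$\lambda'$ of $\Pi_\lambda$, because $\rho'\notin P_\rho$.

Apply Theorem \ref{theta}(iii), writing $*$ for powers of $q$. Modulo
the $\vartheta_\mu$ with $\mu\in\Pi_\lambda$ and $|\mu|<|\lambda|$, we
get $x^iy^j\equiv*\vartheta_\lambda$ if $ij=0$, and
$$x^iy^j\equiv*\vartheta_\lambda+*\vartheta_{\lambda'},\qquad
x^{i-1}y^{j-1}z\equiv*\vartheta_\lambda\qquad\text{if } i,j>0.$$
The lemma follows by induction on $|\lambda|$.
\end{proof}

Introduce the weights $\wt x=1/\alpha$, $\wt y=1/\beta$, $\wt z=1/2$.
Their sum is greater than $1$. The dominant lattice points shorter than
$\rho$ are $0,\omega_1,\omega_2$, together with $2\omega_1$ for $E_7$
and $E_8$. These are exactly the exponents of the monomials $x^iy^j$ of
weight at most $1/2$. Therefore
\begin{equation}\label{xy}
xy=\kappa z+\kappa'z'+L(x,y),\qquad
\kappa,\kappa'\in\CC^*,\quad\wt L\le1/2.
\end{equation}

Next, consider $zz'$. The polygon $P_\rho+P_{\rho'}$ is $W$-invariant.
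For dominant $v$, the form $\langle v,\cdot\rangle$ attains its maximum
on $P_\rho$ at $\rho$. On $P_{\rho'}$ it attains it at $s_1\rho$ or
$s_2\rho$, and both cases occur. So the dominant vertices of
$P_\rho+P_{\rho'}$ are
$$\rho+s_1\rho=\frac{2\langle\rho,\omega_1\rangle}{|\omega_1|^2}\,\omega_1
=\alpha\omega_1,\qquad
\rho+s_2\rho=\frac{2\langle\rho,\omega_2\rangle}{|\omega_2|^2}\,\omega_2
=\beta\omega_2.$$
By Theorem \ref{theta}(iii) and Lemma \ref{standard}, $zz'$ is a
combination $M$ of standard monomials $x^iy^jz^k$ with
$(i+k)/\alpha+(j+k)/\beta\le1$. These have weight at most $1$. Among
them only $x^\alpha$ involves $\vartheta_{\alpha\omega_1}$, and only
$y^\beta$ involves $\vartheta_{\beta\omega_2}$. So these two monomials
occur in $M$ with coefficients in $\CC^*$.

Multiplying \eqref{xy} by $z$, we obtain the relation
$$\Phi:=xyz-\kappa z^2-Lz-\kappa'M=0.$$
It is a defining relation, since it is quadratic in $z$ with invertible
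leading coefficient and the standard monomials are a basis of $Z$. We
have $\Phi=xyz+\Phi_0$, where $\wt\Phi_0\le1$, and $x^\alpha,y^\beta,z^2$
occur in $\Phi_0$ with coefficients in $\CC^*$.

It remains to remove from $\Phi_0$ the monomials involving more than one
variable. Take such a monomial of the highest weight, say $xy\,h$, with
coefficient $f$; the other two pairs of variables are treated in the
same way. Then $\wt h\le1-\wt(xy)<\wt z$, so $h$ does not involve $z$.
The substitution $z\mapsto z-fh$ cancels our monomial. Its other effect
on $\Phi_0$ consists of terms of weight at most
$$1-\wt z+\wt h<\wt(xy\,h)\le1.$$
So after finitely many steps no mixed monomials are left in $\Phi_0$,
and the coefficients of $x^\alpha,y^\beta,z^2$ have not changed. Since
$1/\alpha+1/\beta+1/2\ne1$, we can make them equal to $1$ by rescaling
$x,y,z$ and $\Phi$. This gives \eqref{surface}.

\subsection{The compactification}\label{compact}
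Fix any $t$, and let $K$ be the polygon of the filtration used in
Theorem \ref{main}(ii). On $(\omega_1,\omega_2,\rho)$ the gauge $\nu_K$
takes the values
$$(n_1,n_2,n_3)=(1,1,1),\ (1,1,1),\ (1,1,2),\ (1,2,3).$$
Assign these degrees to $x,y,z$. By Theorems \ref{filt} and \ref{theta},
$Z(t,q)\cap F^r$ has the basis $\vartheta_\lambda$, $N\lambda\in rK$. So
a polynomial in $x,y,z$ of degree at most $r$ lies in $F^{Nr}$. This
remains true for the new generators: in each substitution above, $h$ is
one of $1,x,y,x^2$, and its degree does not exceed that of the variable
being changed.

The boundary of $K$ carries $\delta=3,3,2,1$ orbits of lattice points,
and that of $rK$ carries $\delta r$. So the filtration
$Z(t,q)\cap F^{Nr}$ has Poincar\'e series
$$1+\frac{\delta s}{(1-s)^2}=
\frac{1-s^{n_1+n_2+n_3}}{(1-s^{n_1})(1-s^{n_2})(1-s^{n_3})}.$$
The right hand side is the series of the filtration by polynomial degree
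modulo \eqref{surface}, since this equation has degree $n_1+n_2+n_3$. So
the two filtrations coincide, and Theorem \ref{main}(ii) is proved.
Moreover, the Proj of the Rees algebra is the closure $\overline S$ of
the surface \eqref{surface} in $\PP(1,n_1,n_2,n_3)$.

The curve at infinity of $\overline S$ is given in the four cases by the
vanishing of
$$xyz,\qquad xyz+x^3+y^3,\qquad xyz+x^4+z^2,\qquad xyz+y^3+z^2.$$
The first is a triangle. The others are rational curves with one node,
at $(0{:}0{:}1)$, $(0{:}1{:}0)$, $(1{:}0{:}0)$, respectively. The curve
avoids the singular points of the ambient space. At each of its nodes,
the derivative of the homogenized equation in the homogenizing variable
is nonzero, because of the terms $x^2+y^2+z^2$, $z^2$, $y^3$, $x^5$,
respectively. Thus for every $t$ the surface $\overline S$ is smooth
along the curve at infinity.

Now let $t\in U$, and let each $p_k$ have distinct roots. The scheme of
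matrices in $\Mat_n(\CC)$ annihilated by $p_k$ is then a disjoint union
of smooth conjugacy classes. On a product of such classes, the map
$(T_k)\mapsto T_1\cdots T_m$ takes values in a coset of $SL_n$. All
$n$-dimensional representations of $H(t,q)$ are irreducible, so by Lemma
\ref{comm} this map is a submersion at each of them. Hence the scheme of
$n$-dimensional matrix representations is smooth. As $H(t,q)$ is
Azumaya, this scheme is a principal $PGL_n$-bundle over $S(t,q)$. So
$S(t,q)$ is smooth, and so is $\overline S$.

By adjunction, the anticanonical bundle of $\overline S$ is the ample
bundle ${\mathcal O}(1)$. Its self-intersection is
$(n_1+n_2+n_3)/n_1n_2n_3=\delta$. Together with Proposition \ref{azu},
this proves Theorem \ref{main}(iii).

\subsection{Quantization}
The idempotent $e$ acts on $R$ as a projector of rank one. So for any
$q$, each $eH_\lambda e$ is free of rank one. For $q=1$, the component
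of $e\vartheta_\lambda$ in $eH_\lambda e$ is $eX^\lambda\ne0$ (in the
notation of Theorem \ref{graded}), and its other components belong to
shorter vectors. Hence multiplication by $e$ is an isomorphism
$Z(t,1)\to eH(t,1)e$. For $q=\exp\hbar$, the algebra $eH(t,q)e$ is free
over $\CC[[\hbar]]$, so it quantizes some Poisson bracket on $S(t,1)$.

To identify the bracket, we return to the generators $x,y,z$ with the
relation $\Phi$. The later changes of variables have constant Jacobian,
so they affect the Jacobian bracket only by a constant factor. The
singular locus of $\overline S$ is projective and lies in the affine
surface $S(t,1)$, so it is finite. Hence the hypersurface $S(t,1)$ is
normal. On its smooth part the Jacobian bivector vanishes nowhere.
Therefore our bracket is the Jacobian bracket multiplied by some
$f\in Z(t,1)$, and in particular
$$\{x,y\}=f\,\partial\Phi/\partial z.$$

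Take a generic $\xi$ close to $\langle\rho',\cdot\rangle$. Then
$\omega_1',\omega_2'\in C_\xi$, so $ex$ and $ey$ have lifts to
$eH(t,q)e$ with leading terms $eX^{\omega_1'}$ and $eX^{\omega_2'}$.
These commute up to the factor $q^{\pm\ell}$. Thus $\{x,y\}$ has leading
term $\pm\ell X^{\rho'}$. On the other hand, $\partial\Phi/\partial z$
equals $xy-2\kappa z$ plus a polynomial in $x,y$ of weight at most
$1/2$. By \eqref{xy}, its leading term is $\kappa'X^{\rho'}$. So $f$ is
nonzero and has degree zero, that is, $f\in\CC^*$. This completes the
proof of Theorem \ref{main}.

\section{The universal deformation}

\begin{theorem}
Assume that $q$ is not a root of unity. Let $\tilde B$ be a flat
deformation of $B(q)$ over a local Artinian $\CC$-algebra $\cS$. Then
there is a unique $\cS$-point $(\tilde t,\tilde q)$ of $\Spec\cR$
lifting $(1,q)$ for which the identity of $B(q)$ lifts to an isomorphism
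$H(\tilde t,\tilde q)\cong\tilde B$.
\end{theorem}

\begin{proof}
Write $B$ for $B(q)$. The group $G$ acts on $B$ by conjugation, and we
first note two consequences of this.

(a) The space $B/[B,B]$ has the basis $1$, $T_k^j$ $(0<j<d_k)$. Indeed,
it is the space of coinvariants of $G$. An element $X^\lambda$ with
$\lambda\ne0$ is conjugate to a nontrivial multiple of itself, so its
class is zero. Every nontrivial rotation is conjugate in $G$ to exactly
one $T_k^j$, whose centralizer is generated by $T_k$ and fixes $T_k^j$
in $B$.

(b) All derivations of $B$ are inner. Indeed, a derivation $D$ gives the
cocycle $g\mapsto D(g)g^{-1}$, so it suffices to show that
$H^1(G,B)=H^1(\Lambda,B)^{\ZZ_\ell}$ vanishes. As a $\Lambda$-module,
$B$ is the direct sum of $\CC\cdot1$, nontrivial characters
$\CC X^\lambda$, and free modules spanned by rotations. Only the first
summand has nonzero $H^1$, and $H^1(\Lambda,\CC)^{\ZZ_\ell}=0$.

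By Theorem \ref{pbw}, the required isomorphism is the same as a solution
$(\tilde t,\tilde q,\tilde T_k)$ of \eqref{def} in $\tilde B$ lifting
the given one in $B$. We show by induction on the length of $\cS$ that a
solution exists, and is unique up to conjugation by elements congruent
to $1$. Let $\varepsilon\ne0$ be an element of the maximal ideal of
$\cS$ which annihilates this ideal, and fix a solution modulo
$\varepsilon$. In it, $\tilde T_k=\sum_j\tilde u_{kj}e_{kj}$ for
orthogonal idempotents $e_{kj}$ with sum $1$. Lift the idempotents to
$\tilde B$ and the parameters to $\cS$. Then all the relations hold,
except that
$$\tilde q^{-1}\tilde T_1\cdots\tilde T_m=1+\varepsilon h,\qquad h\in B.$$

Any other lift is obtained by conjugating $\tilde T_k$ by
$1+\varepsilon\eta_k$, multiplying $\tilde t_{kj}$ by
$1+\varepsilon\tau_{kj}$ with $\sum_j\tau_{kj}=0$, and multiplying
$\tilde q$ by $1+\varepsilon\tau_0$. By Lemma \ref{comm}, the $\eta_k$
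change $h$ by an arbitrary element of $[B,B]$. The numbers $\tau$ change
its class in $B/[B,B]$ by $\sum\tau_{kj}e_{kj}-\tau_0$. By (a), exactly
one choice of $\tau$ makes this class zero. So the solution lifts, and
the parameters of the lift are unique. Finally, the isomorphisms given
by two lifts differ by $1+\varepsilon D$ for a derivation $D$ of $B$. By
(b), the two lifts are conjugate.
\end{proof}

\end{document}
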